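\documentclass{amsart}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\setm}[2]{\{\, #1 \mid #2 \,\}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\embeds}{\sqsubseteq}
\newcommand{\analytic}{\boldsymbol{\Sigma}_1^1}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[From graphs to torsion-free abelian groups]{An elementary reduction from graphs to torsion-free abelian groups of uncountable size}
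\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calderoni proved that if $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$, then embeddability between graphs of size $\kappa$ Borel reduces to embeddability between torsion-free abelian groups of size $\kappa$. We give a short, self-contained proof. The group attached to a graph is defined by a single formula, and the only algebra needed is divisibility of rational numbers by primes. The reduction is continuous, and every nonzero homomorphism between two of the groups yields an embedding between the graphs. A change of coefficients gives the corresponding theorem for modules.
\end{abstract}
\maketitle

\section{Introduction}

Let $\kappa$ be an uncountable cardinal such that $\kappa^{<\kappa}=\kappa$. The \emph{generalized Baire space} is the set $\pre{\kappa}{\kappa}$, where a basic open set prescribes fewer than $\kappa$ values. Spaces of structures with domain $\kappa$ are topologized in the same way. In these spaces the \emph{Borel} (that is, $\kappa^+$-Borel) sets are generated from the open sets by complements and unions of size $\kappa$, and a map is Borel if open sets have Borel preimages. The \emph{analytic}, or $\analytic$, sets are the projections of closed subsets of the product with $\pre{\kappa}{\kappa}$. A quasi-order $P$ \emph{Borel reduces} to a quasi-order $Q$ if some Borel map $f$ satisfies $x\mathrel{P}y\Leftrightarrow f(x)\mathrel{Q}f(y)$ for all $x,y$. An analytic quasi-order is \emph{complete} if all analytic quasi-orders Borel reduce to it.

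In the classical case $\kappa=\omega$, embeddability is complete for graphs by Louveau and Rosendal~\cite{LouRos}, for groups by Williams~\cite{Wil}, and for torsion-free abelian groups by Calderoni and Thomas~\cite{CalTho}. For uncountable $\kappa$, completeness for graphs is due to Mildenberger and Motto Ros (see~\cite{CMM}). The next theorem transfers it to torsion-free abelian groups.

\begin{theorem}[Calderoni~{\cite[Theorem 1.2]{Cal}}]\label{thm:main}
Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$. Then embeddability between graphs of size $\kappa$ Borel reduces to embeddability between torsion-free abelian groups of size $\kappa$.
\end{theorem}

The proof in~\cite{Cal} modifies Prze\'zdziecki's almost full embedding of graphs into abelian groups~\cite{Prz}. A ring of size $2^{\aleph_0}$ is built from the homomorphisms between countable graphs, with extra generators that detect embeddings. A version of Corner's theorem~\cite{Cor} realizes it as the endomorphism ring of a subgroup of its $\Z$-adic completion. The required groups are direct limits of summands of that subgroup, and the argument depends on a description of all homomorphisms between them. We know of no other proof. The later work on Borel completeness of torsion-free abelian groups~\cite{PaoShe}, including the simplified proofs in~\cite{LasUlr,CriHar}, concerns countable groups.

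In this paper we prove Theorem~\ref{thm:main} without realization theorems, completions or direct limits, and without computing any group of homomorphisms. The group of a graph consists of finite rational combinations of infinite sequences of vertices. We impose one condition: the total coefficient of the sequences extending a given finite tuple has denominator prime to $p$, where $p$ is a prime that names the atomic type of the tuple. A homomorphism then sends each tuple to a finite set of tuples of the same type. The size of this set stops growing above some tuple, and two further coordinates give an embedding of graphs.

Two ingredients come from earlier work. Marking subgroups by infinite divisibility is a classical device, used for Borel reductions by Hjorth~\cite{Hjo} and by Downey and Montalb\'an~\cite{DowMon}. The closest construction of this kind is that of Shelah and Ulrich~\cite[Sections 2 and 3]{SheUlr}, who linearize coloured trees and follow supports from one level to the next. Passing to a support of maximal size is the idea of Prze\'zdziecki's lemma on inverse limits of free abelian groups~\cite[Lemma 3.13]{Prz}. Our contribution is the group of Definition~\ref{def:G}, to which these two ideas apply directly.

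Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:groups} contains the whole proof of Theorem~\ref{thm:main}. In Section~\ref{sec:modules} we change the coefficients to recover the companion result for modules, whose original proof relies on~\cite{GobPrz}.

\begin{theorem}[Calderoni~{\cite[Theorem 1.3]{Cal}}]\label{thm:modules}
Let $\kappa$ be as above, and let $R$ be a commutative $\mathbb S$-cotorsion-free ring with $|R|<2^{\aleph_0}$. Then embeddability between graphs of size $\kappa$ Borel reduces to embeddability between $R$-modules of size $\kappa$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Throughout, $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. In particular $\kappa^{\aleph_0}=\kappa$, and $\kappa$ is regular by K\"onig's theorem.

\subsection{Spaces of $\kappa$-sized structures}
Graphs are undirected and have no loops. An embedding of graphs is an injection preserving adjacency and non-adjacency. An embedding of groups or modules is an injective homomorphism. We write $\embeds$ for embeddability.

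Let $X^\kappa_{\mathsf{GRAPHS}}$ and $X^\kappa_{\mathsf{TFA}}$ be the spaces of graphs and of torsion-free abelian groups with domain $\kappa$, operations being regarded as relations. A basic neighbourhood of a structure consists of all structures whose relations agree with its own below a given ordinal $\alpha<\kappa$.

\subsection{Tuples and linear combinations}
Let $T$ be a graph. A \emph{sequence} in $T$ is an element of $\pre{\omega}{T}$. A \emph{tuple} in $T$ is a function $s\colon A\to T$, where $A$ is any finite subset of $\omega$. Its \emph{type} $\tp(s)$ records the domain $A$, the pairs $(i,j)$ with $s(i)=s(j)$, and the pairs $(i,j)$ with $s(i)$ adjacent to $s(j)$. There are only countably many types, counting all graphs together.

We write $\Q[B]$ for the vector space with basis $B$. The \emph{support} $\supp g$ of $g\in\Q[B]$ is the finite set of basis elements with nonzero coefficient in $g$. For $g=\sum_x g_x\,x\in\Q[\pre{\omega}{T}]$ and a tuple $s$, put
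\[
g_s\coloneqq\sum_{x\supseteq s}g_x .
\]
Thus $x_s\in\{0,1\}$ for every sequence $x$. If $s\subseteq s'$ are tuples, then $g_s$ is the sum of the numbers $g_t$, where $t$ ranges over the extensions of $s$ with domain $\dom s'$. We say that $g$ \emph{vanishes on} a type $\tau$ if $g_s=0$ for all tuples $s$ of type $\tau$.

\section{The embeddability relation between torsion-free abelian groups}\label{sec:groups}

Choose distinct primes $p_\tau$, one for each type $\tau$. Let $\Z_\tau$ be the ring of rational numbers whose denominator is prime to $p_\tau$.

\begin{definition}\label{def:G}
For $T\in X^\kappa_{\mathsf{GRAPHS}}$, let
\[
GT\coloneqq\setm{g\in\Q[\pre{\omega}{T}]}{g_s\in\Z_{\tp(s)}\text{ for every tuple $s$ in $T$}}.
\]
\end{definition}

This is a subgroup of $\Q[\pre{\omega}{T}]$ containing every sequence. Hence it is a torsion-free abelian group of size $\kappa^{\aleph_0}=\kappa$. We first move it to the domain $\kappa$.

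\begin{lemma}\label{lem:continuous}
There is a continuous map $\mathcal G\colon X^\kappa_{\mathsf{GRAPHS}}\to X^\kappa_{\mathsf{TFA}}$ with $\mathcal GT\cong GT$ for all $T$.
\end{lemma}

\begin{proof}
Well-order $\Q[\pre{\omega}{\kappa}]$ in order type $\kappa$. Let $e_T\colon\kappa\to GT$ be the increasing enumeration, and let $\mathcal GT$ be the group on $\kappa$ that makes $e_T$ an isomorphism.

Whether $g\in GT$ depends only on the restriction of $T$ to the countably many vertices occurring in the sequences of $\supp g$. Fix $T$ and $\alpha<\kappa$. By regularity, the range of $e_T\res\alpha$ lies in an initial segment $I$ of the well-order with $|I|<\kappa$, and all vertices occurring in elements of $I$ lie below some $\beta<\kappa$. If $V$ agrees with $T$ below $\beta$, then $GV\cap I=GT\cap I$. Hence $e_V\res\alpha=e_T\res\alpha$, and $\mathcal GV$ agrees with $\mathcal GT$ below $\alpha$.
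\end{proof}

\begin{lemma}\label{lem:forward}
If $T\embeds V$, then $GT\embeds GV$.
\end{lemma}

\begin{proof}
Let $\phi\colon T\to V$ be an embedding. The injection $x\mapsto\phi\circ x$ extends to an injective linear map $\Phi\colon\Q[\pre{\omega}{T}]\to\Q[\pre{\omega}{V}]$. Let $g\in GT$ and let $t$ be a tuple in $V$. If $t=\phi\circ s$ for some tuple $s$, then $\Phi(g)_t=g_s$ and $\tp(t)=\tp(s)$. Otherwise $\Phi(g)_t=0$. So $\Phi(g)\in GV$.
\end{proof}

For the converse we need one algebraic observation.

\begin{lemma}\label{lem:vanish}
Let $h\colon GT\to GV$ be a homomorphism. If $g\in GT$ vanishes on a type $\tau$, then so does $h(g)$.
\end{lemma}

\begin{proof}
The prime $p_\tau$ is invertible in $\Z_\sigma$ for $\sigma\neq\tau$, while $\bigcap_n p_\tau^n\Z_\tau=0$. So an element of $GT$ vanishes on $\tau$ if and only if it is divisible in $GT$ by every power of $p_\tau$. The same holds in $GV$, and homomorphisms preserve divisibility.
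\end{proof}

\begin{lemma}\label{lem:backward}
If there is a nonzero homomorphism $h\colon GT\to GV$, then $T\embeds V$.
\end{lemma}

\begin{proof}
\emph{Step 1: $h$ sends tuples to finite sets of tuples.}
Let $s$ be a tuple in $T$ with domain $A$. Choose a sequence $x\supseteq s$ and put
\[
F(s)\coloneqq\setm{t\in\pre{A}{V}}{h(x)_t\neq0}.
\]
This does not depend on $x$. Indeed, if also $y\supseteq s$, then $x-y$ vanishes on all types with domain $A$, hence so does $h(x)-h(y)$ by Lemma~\ref{lem:vanish}. Moreover:
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item\label{a} every member of $F(s)$ has the same type as $s$;
\item\label{b} if $s\subseteq s'$, then every member of $F(s)$ extends to a member of $F(s')$;
\item\label{c} $|F(s)|\leq|\supp h(x)|$ for every sequence $x\supseteq s$.
\end{enumerate}
For~\ref{a}, note that $x$ vanishes on every type with domain $A$ other than $\tp(s)$, and apply Lemma~\ref{lem:vanish}. Both~\ref{b}, where we take $x\supseteq s'$, and~\ref{c} hold because a nonzero sum has a nonzero term.

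\smallskip
\emph{Step 2: the size of $F$ stabilizes.}
Every element of $GT$ has a positive multiple that is an integer combination of sequences. As $h\neq0$ and $GV$ is torsion-free, $h(x)\neq0$ for some sequence $x$. Take $n$ so large that the members of $\supp h(x)$ have distinct restrictions to $n$. Then $s_0\coloneqq x\res n$ satisfies $F(s_0)\neq\emptyset$.

We claim that there is a tuple $r\supseteq s_0$ such that
\begin{equation}\label{eq:stable}
|F(s)|=|F(r)|\qquad\text{for every tuple }s\supseteq r.
\end{equation}
Otherwise, since $|F|$ is nondecreasing by~\ref{b}, we find tuples $s_0\subseteq s_1\subseteq\cdots$ along which $|F|$ strictly increases. Some sequence extends all of them, and this contradicts~\ref{c}.

Fix $b\in F(r)$, which exists by~\ref{b}. Let $s\supseteq r$. By~\ref{b} and~\eqref{eq:stable}, each member of $F(r)$ has exactly one extension in $F(s)$. Write $s^*$ for the extension of $b$. Then
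\begin{equation}\label{eq:coherent}
r\subseteq s\subseteq s'\quad\Longrightarrow\quad s^*\subseteq(s')^*,
\end{equation}
because $s^*$ extends to a member of $F(s')$, and that member extends $b$.

\smallskip
\emph{Step 3: two more coordinates give an embedding.}
Fix distinct $i,j\in\omega\setminus\dom r$, and define $\phi,\psi\colon T\to V$ by
\[
\phi(u)\coloneqq\bigl(r\cup\{(i,u)\}\bigr)^*(i),\qquad
\psi(v)\coloneqq\bigl(r\cup\{(j,v)\}\bigr)^*(j).
\]
Given $u,v\in T$, let $s=r\cup\{(i,u),(j,v)\}$. By~\eqref{eq:coherent}, $s^*(i)=\phi(u)$ and $s^*(j)=\psi(v)$. By~\ref{a}, $s^*$ has the same type as $s$. Therefore
\begin{align*}
u=v&\iff\phi(u)=\psi(v),\\
u\text{ is adjacent to }v&\iff\phi(u)\text{ is adjacent to }\psi(v).
\end{align*}
Taking $u=v$ in the first line gives $\phi=\psi$. The two lines now say that $\phi$ is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
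The map $\mathcal G$ of Lemma~\ref{lem:continuous} is continuous, hence Borel. An embedding of the nontrivial group $GT$ is a nonzero homomorphism, so Lemmas~\ref{lem:forward} and~\ref{lem:backward} give
\[
T\embeds V\iff\mathcal GT\embeds\mathcal GV\iff\Hom(\mathcal GT,\mathcal GV)\neq0.\qedhere
\]
\end{proof}

\begin{corollary}[\cite{Cal}]
Embeddability on $X^\kappa_{\mathsf{TFA}}$ is a complete $\analytic$ quasi-order.
\end{corollary}

\begin{proof}
Embeddability is analytic on any space of structures. It is complete on $X^\kappa_{\mathsf{GRAPHS}}$ for every uncountable $\kappa=\kappa^{<\kappa}$ by~\cite{CMM}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{The embeddability relation between $R$-modules}\label{sec:modules}

This section is not needed for Theorem~\ref{thm:main}. Let $R$ be a commutative ring with $|R|<2^{\aleph_0}$, and let $\mathbb S\subseteq R\setminus\{0\}$ be a countable multiplicatively closed set containing $1$. For rings of this size, being $\mathbb S$-cotorsion-free amounts to being $\mathbb S$-torsion-free and $\mathbb S$-reduced~\cite[Corollary 1.26]{GobTrl}. That is, no element of $\mathbb S$ is a zero divisor, and $\bigcap_{q\in\mathbb S}qR=0$. We assume these two conditions.

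We use the following standard facts about the completion $\widehat R=\varprojlim_{q\in\mathbb S}R/qR$; see~\cite[Chapter 1]{GobTrl}. It contains $R$ as a subring, it is $\mathbb S$-torsion-free, $\mathbb S$-reduced and complete, and $\widehat R=R+q\widehat R$ for all $q\in\mathbb S$. Note that $|\widehat R|\leq2^{\aleph_0}\leq\kappa$.

Since $R$ need not have enough primes, we replace them by algebraically independent elements of $\widehat R$. This device goes back to Corner~\cite{Cor}; see also~\cite[Section 2]{SheUlr}. The existence of such elements is known (see~\cite{GobMay} and~\cite[Chapter 1]{GobTrl}), but we include a proof.

\begin{lemma}\label{lem:independent}
There is an infinite subset of $\widehat R$ that is algebraically independent over $R$.
\end{lemma}

\begin{proof}
By recursion, it suffices to show that for every subring $B\subseteq\widehat R$ with $|B|<2^{\aleph_0}$, some element of $\widehat R$ is a root of no nonzero polynomial over $B$. Choose $q_n\in\mathbb S$ so that $q_n^2$ divides $q_{n+1}$ and each element of $\mathbb S$ divides some $q_n$. For $\varepsilon\in\pre{\omega}{2}$ put $y_\varepsilon=\sum_n\varepsilon(n)q_n\in\widehat R$. There are fewer than $2^{\aleph_0}$ polynomials over $B$. So it is enough to show, for each nonzero one $f$, that $Z=\setm{\varepsilon}{f(y_\varepsilon)=0}$ is a discrete, hence countable, subset of the Cantor space.

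Let $\varepsilon\in Z$. Write $f(y_\varepsilon+z)=z^k(c+zf_1(z))$, where $0\neq c\in\widehat R$ and $f_1$ is a polynomial over $\widehat R$. Choose $m$ with $c\notin q_m\widehat R$. If $\delta$ first differs from $\varepsilon$ at some $n\geq m$, then $y_\delta-y_\varepsilon\in q_n(\pm1+q_n\widehat R)$. Hence $f(y_\delta)\in q_n^k(\pm c+q_n\widehat R)$, and this set does not contain $0$. So $\varepsilon$ is isolated in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
Fix algebraically independent elements $w_\tau\in\widehat R$, one for each type $\tau$. Let $R_\tau$ be the ring of all $c\in\widehat R$ such that, for some $q\in\mathbb S$, the element $qc$ is a polynomial over $R$ in the $w_\sigma$ with $\sigma\neq\tau$. Use the notation of Section~\ref{sec:prelim} with coefficients in $\widehat R$, and set
\[
G_RT\coloneqq\setm{g\in\widehat R[\pre{\omega}{T}]}{g_s\in R_{\tp(s)}\text{ for every tuple $s$ in $T$}}.
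\]
This is an $R$-module of size $\kappa$ containing every sequence. Lemmas~\ref{lem:continuous} and~\ref{lem:forward} hold for $G_R$ with the same proofs, the scalar multiplications being treated like addition.

Next we prove the analogue of Lemma~\ref{lem:vanish}. We have $w_\tau\in R_\sigma$ for $\sigma\neq\tau$. By independence, $c$ and $w_\tau c$ both lie in $R_\tau$ only if $c=0$. Hence, for $g\in G_RT$,
\begin{equation}\label{eq:w}
g\text{ vanishes on }\tau\iff w_\tau g\in G_RT,
\end{equation}
and likewise for $V$. Let $h\colon G_RT\to G_RV$ be $R$-linear, and let $g\in G_RT$ vanish on $\tau$. Given $q\in\mathbb S$, write $w_\tau=a+qw$ with $a\in R$ and $w\in\widehat R$. Then $qwg=w_\tau g-ag\in G_RT$, so $wg\in G_RT$ by the definition of the rings $R_\sigma$. Thus
\[
h(w_\tau g)-w_\tau h(g)=q\bigl(h(wg)-wh(g)\bigr).
\]
As $q$ is arbitrary and $\widehat R$ is $\mathbb S$-reduced, $w_\tau h(g)=h(w_\tau g)\in G_RV$. By~\eqref{eq:w}, $h(g)$ vanishes on $\tau$.

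Finally, suppose that $h$ is injective, so that $h(x)\neq0$ for every sequence $x$. The proof of Lemma~\ref{lem:backward} uses only the additivity of $h$, the conclusion of Lemma~\ref{lem:vanish}, and one sequence $x$ with $h(x)\neq0$. It therefore applies here and gives $T\embeds V$.
\end{proof}

\end{document}
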